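\documentclass[a4paper,10pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lem}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{fact}[tm]{Fact}
\newtheorem*{tm*}{Theorem}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[tm]{Definition}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\om}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\newcommand{\rest}{\!\upharpoonright\!}
\newcommand{\conc}{{}^\frown}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\jh}{\hat{\jmath}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\rg}{\mathrm{rg}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Th}{\mathrm{Th}}
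\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\Fix}{\mathrm{Fix}}

\begin{document}

\title{Periodicity and partial elementarity\\ in the cumulative hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg and Schlutzenberg proved in $\ZF$ that a non-trivial elementary
$j:V_\alpha\to V_\alpha$ is definable from parameters over $V_\alpha$ iff
$\alpha$ is odd. They asked what happens at even successor ranks when $j$ is
only partially elementary. We prove a level-by-level form of their theorem: for
$n\geq1$, a non-trivial $\Sigma_{n+1}$-elementary $j:V_\alpha\to V_\alpha$ is
$\Sigma_n$-definable from parameters iff $\alpha$ is odd. The reason is that the
ultrafilter derived from a $\Sigma_1$-elementary embedding of an even successor
rank never belongs to its own ultrapower.

We then show, relative to $I_0$, that periodicity can fail just outside these
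hypotheses. There can be a non-trivial $\Sigma_1$-elementary
$j:V_{\lambda+2}\to V_{\lambda+2}$, with $\lambda$ a limit, which is
$\Sigma_1$-definable from parameters. So the answer to the question of
definability is positive, and our bound is optimal for $n=1$. There can also be
a non-trivial, fully elementary $j:V_{\lambda+2}\to V_{\lambda+2}$ which belongs
to $L(V_{\lambda+2})$.
\end{abstract}

\section{Introduction}

Every successor level of the cumulative hierarchy arises from its predecessor by
the same operation, so there is no evident reason for the structure of
$V_\alpha$ to depend on the parity of $\alpha$. (An ordinal is \emph{even} if it
has the form $\gamma+2n$ with $\gamma$ zero or a limit and $n<\om$, and
\emph{odd} otherwise.) Goldberg and Schlutzenberg discovered that it does depend
on it, once $V_\alpha$ admits a non-trivial elementary embedding into itself.
Kunen \cite{kunen} showed that such an embedding of $V_{\lambda+2}$ contradicts
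the Axiom of Choice, so the background theory here is $\ZF$. In that theory,
Suzuki \cite{suzuki} showed that no non-trivial elementary $j:V\to V$ is
definable from parameters. The periodicity theorem says that the corresponding
statement about $V_\alpha$ holds at every second rank.

\begin{tm*}[Goldberg, Schlutzenberg {\cite[Theorem 1.1]{GS}}]
A non-trivial, fully elementary $j:V_\alpha\to V_\alpha$ is definable from
parameters over $V_\alpha$ iff $\alpha$ is odd.
\end{tm*}

One can try to strengthen this by assuming less elementarity, or by allowing
more liberal definitions. Much is known about both at limit ranks. There,
$\Sigma_1$-elementarity already rules out definability \cite[Theorem 5.7]{GS}.
Schlutzenberg \cite{extenders} showed that $j\in L(V_\alpha)$ implies that
$\alpha$ has cofinality $\om$, and that in this cofinality $j\in L(V_\alpha)$ is
consistent relative to $I_3$.

At even successor ranks, the undefinability theorems of \cite{GS} and
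\cite{even}, and Goldberg's later variant \cite[Theorem 3.3]{continuum}, assume
full elementarity. The proof in \cite{GS} uses elementarity of all degrees at
once, however simple the supposed definition of $j$ may be. In \cite[\S7]{GS}
the authors ask whether a partially elementary embedding of such a rank can be
definable, and if so, how the complexity of the definition is related to the
degree of elementarity. Our first theorem gives a relation, and contains the
periodicity theorem.

\begin{tm}\label{tm:levels}
Let $1\leq n<\om$, and let $j:V_\alpha\to V_\alpha$ be non-trivial and
$\Sigma_{n+1}$-elementary. Then $j$ is $\Sigma_n$-definable from parameters over
$V_\alpha$ iff $\alpha$ is odd.
\end{tm}

The limit case might suggest that $\Sigma_1$-elementarity should be enough to
exclude definitions of every complexity. It is not. Recall that Woodin's axiom
$I_0$ asserts that for some $\lambda$ there is an elementary
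$j:L(V_{\lambda+1})\to L(V_{\lambda+1})$ with critical point below $\lambda$.

\begin{tm}\label{tm:definable}
If $\ZFC+I_0$ is consistent, then so is $\ZF$ together with the following
statement. For some limit ordinal $\lambda$ there is a non-trivial
$\Sigma_1$-elementary $j:V_{\lambda+2}\to V_{\lambda+2}$ which is
$\Sigma_1$-definable over $V_{\lambda+2}$ from the parameters $V_{\lambda+1}$
and $j\rest V_\lambda$.
\end{tm}

So partially elementary embeddings of even ranks can be definable, and the even
successor ranks differ in this respect from the limit ranks. Also,
$\Sigma_{n+1}$ cannot be replaced by $\Sigma_n$ in Theorem \ref{tm:levels} when
$n=1$. We have not been able to decide whether it can be so replaced when
$n\geq2$; see \S\ref{sec:questions}.

Our last theorem shows that ``definable'' cannot be weakened to
``constructible'' at even successor ranks, even for fully elementary embeddings.

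\begin{tm}\label{tm:constructible}
If $\ZFC+I_0$ is consistent, then so is $\ZF$ together with the following
statement. For some limit ordinal $\lambda$, we have $V=L(V_{\lambda+2})$ and
there is a non-trivial, fully elementary $j:V_{\lambda+2}\to V_{\lambda+2}$.
\end{tm}

In \S\ref{sec:ultrapower} we deduce Theorem \ref{tm:levels} from the fact that
the ultrafilter derived from $j$ is not in its own ultrapower. That fact also
settles a point left open in the footnote to \cite[Lemma 4.7]{GS}. In
\S\ref{sec:forcing} we develop a way of adding many Prikry sequences to cardinals
above $\lambda$ while keeping an embedding of $V_{\lambda+2}$. This is applied in
\S\ref{sec:definable} and \S\ref{sec:constructible}. In both applications the
embedding is recovered from a cofinal set of its fixed points. In the first, the
fixed points are marked by the cardinals that we singularize. In the second, they
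are coded into the order in which the Prikry sequences dominate one another,
where first-order formulas cannot read them.

Several ingredients come from earlier work. Minimizing the critical point is
Suzuki's device, and the limit analogue of Theorem \ref{tm:irreflexive} is
\cite[Theorem 5.7(2)]{GS}. The ground model for our forcing is Schlutzenberg's
\cite{con}. The ultrafilters we force with are Woodin's \cite{woodin}, as is the
method for obtaining {\L}o\'s' theorem over models like $L(V_{\lambda+1})$. That
an $I_0$ embedding is determined on $V_{\lambda+2}$ by its restriction to
$V_\lambda$ and cofinally many fixed points is also a known idea; compare
\cite[\S3]{con}. Symmetric extensions by many Prikry sequences go back to Gitik
\cite{gitik}. Apter \cite{apter} used them to singularize sets of measurable
cardinals below $\Theta$ under determinacy, and Apter and Koepke \cite{AK} added
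many Prikry sequences for a single measure. Prikry forcing above choiceless large
cardinals, including forcing with systems of product ultrafilters, is studied by
Adkisson and Ben-Neria \cite{ABN}. We prove all the properties of the forcing
that we need.

\subsection{Terminology, notation, basic facts}

Numbered references to \cite{GS} are to the version dated November 15, 2020. We
use the flat pairing function $\lceil x,y\rceil$ of \cite[\S3.2]{GS}, under which
every infinite $V_\alpha$ is closed. A relation on $V_\alpha$ is thereby an
element of $V_{\alpha+1}$. The \emph{sections} of a set $A$ are the sets
$(A)_x=\{y:\lceil x,y\rceil\in A\}$. A function $f:V_\alpha\to V_{\alpha+1}$ is
\emph{coded} by $\{\lceil x,y\rceil:y\in f(x)\}\in V_{\alpha+1}$. If $j$ is
defined on $V_{\alpha+1}$, then $j(f)$ is the function coded by the image of this
set. A map is $\Sigma_n$-definable if its graph is.

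Let $\eta$ be infinite and even. Write $(a\mid b)=\{(a)_z:z\in b\}$. The
\emph{canonical extension} of a function $k:V_\eta\to V_\eta$ is the function
$k^+:V_{\eta+1}\to V_{\eta+1}$ given by
\[ k^+(x)=\bigcup\{(k(a)\mid k(b)):a,b\in V_\eta\text{ and }(a\mid b)\sub x\}.\]
The relation $k^+(x)=y$ is $\Sigma_0$ in $k,x,y,V_\eta$.

\begin{fact}[Goldberg, Schlutzenberg]\label{fact:GS}
Let $\eta$ be infinite and even.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\eta$ is a limit, then no non-trivial $\Sigma_1$-elementary
$j:V_\eta\to V_\eta$ is definable from parameters over $V_\eta$
\textup{\cite[Theorem 5.7]{GS}}.
\item If $j:V_{\eta+1}\to V_{\eta+1}$ is $\Sigma_1$-elementary, then
$j=(j\rest V_\eta)^+$ \textup{\cite[\S3.3, \S4.2]{GS}}.
\item A map $j:V_{\eta+2}\to V_{\eta+2}$ is $\Sigma_1$-elementary iff it is
$\Sigma_0$-elementary and $j(V_{\eta+1})=V_{\eta+1}$
\textup{\cite[Lemmas 2.2, 4.4]{GS}}.
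\end{enumerate}
\end{fact}

We often use the following remark. If $j$ is a $\Sigma_0$-elementary map between
transitive sets which fixes $X=V_{\eta+1}$, and $A_1,\ldots,A_m\sub X$ are in its
domain, then $j$ restricts to a fully elementary map
$(X,\in,\vec A)\to(X,\in,j(\vec A))$.

\section{The derived ultrafilter is not in its ultrapower}\label{sec:ultrapower}

Fix an infinite even $\eta$, and put $X=V_{\eta+1}$ and $H=V_{\eta+2}$. Let
$j:H\to H$ be non-trivial and $\Sigma_1$-elementary. Put $e=j\rest V_\eta\in X$,
so that $j\rest X=e^+$, and let
\[ \mu=\mu_j=\{A\sub X:e\in j(A)\}. \]
In this section ``almost all'' refers to $\mu$. For $f:X\to H$ let
$[f]=j(f)(e)$. For $A\in H$ define $f_A:X\to H$ by $f_A(k)=(k^+)^{-1}[A]$ if $k$
is a function $V_\eta\to V_\eta$, and $f_A(k)=\emptyset$ otherwise. The first two
parts of the next lemma are essentially in \cite[\S4]{GS}.

\begin{lem}\label{lem:los}
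\begin{enumerate}[label=\textup{(\arabic*)}]
\item Suppose $j$ is $\Sigma_{n+1}$-elementary, where $n\geq0$, and $\psi$ is
$\Sigma_n$. Then $H\sats\psi([f_1],\ldots,[f_m])$ iff
$H\sats\psi(f_1(k),\ldots,f_m(k))$ for almost all $k$.
\item For all $A\in H$ we have $[f_A]=A$ and
\[ j(A)=\{x\in X:f_x(k)\in A\text{ for almost all }k\}.\]
\item Let $Y$ be a surjective image of $\theta\times X$ for some ordinal
$\theta$. Then the ultrapower of $(Y,\in)$ by $\mu$, formed with all functions
$X\to Y$, satisfies {\L}o\'s' theorem.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $D=\{k\in X:H\sats\psi(\vec f(k))\}$. The statement that $D$ is this set
is $\Pi_{n+1}$ over $H$ in $X$, $D$ and the codes of $\vec f$. So it holds of
$X$, $j(D)$ and $j(\vec f)$. Now evaluate at $e$.

(2) The code of $f_A$ is uniformly definable over $(X,\in,A)$. Hence
$j(f_A)=f_{j(A)}$, and $[f_A]=(j\rest X)^{-1}[j(A)]=A$. The constant function
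with value $A$ represents $j(A)$, so the second assertion follows from (1).

(3) It suffices, given non-empty sets $Z_k\sub Y$ for $k\in X$, to choose an
element of $Z_k$ for almost all $k$. Let $\sigma:\theta\times X\to Y$ be onto.
Let $\xi_k$ be least such that the set $h(k)=\{x\in X:\sigma(\xi_k,x)\in Z_k\}$
is non-empty. By (1) there is some $x\in[h]$. Then $f_x(k)\in h(k)$ for almost
all $k$, and $k\mapsto\sigma(\xi_k,f_x(k))$ is as required.
\end{proof}

For $F:X\to V_{\eta+3}$ let
\[ \ext_j(F)=\{[f]:f:X\to H\text{ and }f(k)\in F(k)\text{ for almost all }k\}.\]
This is the set of members of the object represented by $F$ in
$\Ult(V_{\eta+3},\mu)$. That ultrapower need not be extensional or satisfy
{\L}o\'s' theorem, so the usual proof that a measure is not in its own ultrapower
does not apply. We get around this by minimizing over inner models.

\begin{tm}\label{tm:irreflexive}
There is no $F:X\to V_{\eta+3}$ with $\ext_j(F)=\mu_j$.
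\end{tm}

\begin{proof}
A \emph{counterexample} is a pair $(j,F)$ such that $j:H\to H$ is non-trivial and
$\Sigma_0$-elementary, $j(X)=X$, and $\ext_j(F)=\mu_j$. Both $j$ and $F$ are coded
by subsets of $H$. So the existence of a counterexample with critical point
$\kappa$ is a first-order statement about $X$ and $\kappa$ over $V_{\eta+3}$.

Suppose there is a counterexample. Let $\kappa$ be least such that for some
transitive set $Z\supseteq X$, the model $L(Z)$ satisfies that there is a
counterexample with critical point $\kappa$. Any inner model $M\supseteq X$ has
the same $V_{\eta+3}$ as $L(V_{\eta+3}^M)$. So after passing to $L(Z)$ for a
suitable $Z$, we may assume that $(j,F)$ is a counterexample with
$\crit(j)=\kappa$, and that no inner model containing $X$ has a counterexample
with a smaller critical point. Write $\mu=\mu_j$ and $\ext=\ext_j$.

Let $R\sub H$ code $F$, let $W=L(X)[R]$, and let $Y=V_{\eta+3}^W$. Then
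$R\cap W\in Y$, and $Y$ is a surjective image of $\theta\times X$ for some
$\theta$. So Lemma \ref{lem:los}(3) applies to $Y$. The part of the ultrapower
given by functions into $H\cap W$ is isomorphic, via $f\mapsto[f]$, to
\[ H^*=\{[f]:f:X\to H\cap W\}.\]
If $A\in H\cap W$ then $f_A$ takes its values in $W$. Hence
$X\sub H\cap W\sub H^*\sub H$, and $H^*$ is transitive. It follows that the
ultrapower of $Y$ is isomorphic to the transitive set
\[ Y^*=\{\ext(F'):F':X\to Y\}.\]
The ultrapower map $i:Y\to Y^*$ is elementary, agrees with $j$ on $H\cap W$, and
sends $H\cap W$ to $H^*$. By elementarity, every subset of $H^*$ which is
definable over $Y^*$ from parameters belongs to $Y^*$, and every such subset of
$X$ belongs to $H^*$.

\begin{clm}
$\mu\cap H^*\in Y^*$, $j[H^*]\sub H^*$, and $j\rest H^*$ is coded in $Y^*$.
\end{clm}

\begin{proof}
Let $F_W(k)=F(k)\cap W$. This is a section of $R\cap W$, so $F_W:X\to Y$. We have
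$\ext(F_W)=\ext(F)\cap H^*=\mu\cap H^*$, so this set is in $Y^*$. For $A\in H^*$
and $x\in X$, the set $\{k:f_x(k)\in A\}$ belongs to $H^*$. So by Lemma
\ref{lem:los}(2), $j(A)$ is uniformly definable over $Y^*$ from $A$ and
$\mu\cap H^*$. The claim follows.
\end{proof}

\begin{clm}
$H^*=H\cap W$ and $R\cap W\in Y^*$.
\end{clm}

\begin{proof}
Let $A\in H^*$. By Claim 1, $j(A)=[f]$ for some $f:X\to H\cap W$. The constant
function with value $A$ also represents $j(A)$, so $A=f(k)$ for almost all $k$.
Hence $A\in W$. Now $R\cap W=\{A\in H^*:j(A)\in i(R\cap W)\}$, which is definable
over $Y^*$ by Claim 1.
\end{proof}

We check that $Y^*$ regards $(j\rest H^*,F_W)$ as a counterexample. Both objects
are coded in $Y^*$. The map $j\rest H^*:H^*\to H^*$ is $\Sigma_0$-elementary and
fixes $X$, and its derived ultrafilter is $\mu\cap H^*$. As computed in $Y^*$,
the set $\ext(F_W)$ consists of those $[f]$ such that $f$ is coded in $H^*$ and
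$f(k)\in F_W(k)$ for almost all $k$. Each of these lies in
$\ext(F)\cap H^*=\mu\cap H^*$. Conversely, let $A\in\mu\cap H^*$. Then $f_A$ is
coded in $H^*$, and since $[f_A]=A\in\ext(F)$, we have $f_A(k)\in F_W(k)$ for
almost all $k$.

So $Y^*$ satisfies that there is a counterexample with critical point below
$i(\kappa)=j(\kappa)$. By elementarity, $W$ has a counterexample with critical
point below $\kappa$. This contradicts the choice of $\kappa$.
\end{proof}

The transitive collapse of $\Ult(V_{\eta+3},\mu)$, when it exists, consists of
the sets $\ext_j(F)$. It does exist when $j$ extends to a $\Sigma_0$-elementary
embedding of $V_{\eta+3}$ \cite[Lemma 4.7]{GS}. So we obtain the assertion left
open in the footnote to that lemma.

\begin{cor}
If $j$ extends to a $\Sigma_0$-elementary map $V_{\eta+3}\to V_{\eta+3}$, then
$\mu_j\notin\Ult(V_{\eta+3},\mu_j)$, and so this ultrapower is a proper subset of
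$V_{\eta+3}$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{tm:levels}]
The ordinal $\alpha$ is infinite. If it is odd then $j$ is even
$\Sigma_0$-definable from parameters, by Fact \ref{fact:GS}(b). If it is a limit,
apply Fact \ref{fact:GS}(a). So let $\alpha=\eta+2$ with $\eta$ even, and suppose
that $j$ is $\Sigma_n$-definable from parameters over $H$. We have $A\in\mu$ iff
there is $B$ with $j(A)=B$ and $e\in B$. Since $n\geq1$, there are therefore a
$\Sigma_n$ formula $\psi$ and $p\in H$ with $\mu=\{A:H\sats\psi(A,p)\}$. Put
\[ F(k)=\{A\in H:H\sats\psi(A,f_p(k))\}.\]
By Lemma \ref{lem:los}, $\ext_j(F)=\mu$. This contradicts Theorem
\ref{tm:irreflexive}.
\end{proof}

\section{Prikry forcing over $L(V_{\lambda+1})$}\label{sec:forcing}

\subsection{The ground model}

From now on $X=V_{\lambda+1}$ and $K=L(X)$, and $\Theta$ is the supremum of the
ordinals which are surjective images of $X$ in $K$.

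\begin{fact}[Schlutzenberg, Woodin]\label{fact:ground}
If $\ZFC+I_0$ is consistent, then there is a model of $\ZF$ with a limit ordinal
$\lambda$ and a class $j$, definable from parameters, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $j:K\to K$ is elementary, $j(\lambda)=\lambda$, and $\crit(j)<\lambda$;
\item $V_{\lambda+2}\sub K$;
\item $\lambda$ is a strong limit cardinal, $|V_\lambda|=\lambda$, and
$K\sats\lambda\text{-}\DC$;
\item $\Theta$ is a limit of cardinals which are regular in $K$.
\end{enumerate}
\end{fact}

The model is $L(V_{\lambda+1})[j]$, where $j$ is a proper $I_0$ embedding. Part
(b) is the main theorem of \cite{con}. Part (c) is a standard consequence of
$\ZFC+I_0$, and part (d) is from \cite{woodin}; see also
\cite[Theorem 7.8]{dimonte}.

We take $V$ to be such a model. Put $\kappa=\crit(j)$ and $e=j\rest V_\lambda$,
so that $j\rest X=e^+$. Let $\Fix$ be the class of ordinals fixed by $j$. By (b),
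if a set is a surjective image of $X$ in $K$, then all of its subsets are in $K$.
In particular this applies to the ordinals below $\Theta$.

Call a limit ordinal $\beta<\Theta$ \emph{good} if every element of $L_\beta(X)$
is definable over $L_\beta(X)$ from $X$ and elements of $X$. It is a theorem of
$\ZF$ that the good ordinals are cofinal in $\Theta$ and that
$V_{\lambda+2}\cap K\sub L_\Theta(X)$; see \cite[Proposition 3.1]{con}. (Asking
for limit ordinals is harmless, since $\beta+\om$ inherits the definability
property from $\beta$.) For good $\beta$ let
\[ \Th_\beta=\bigl\{\lceil\lceil\varphi,x\rceil,y\rceil:x,y\in X\text{ and }
L_\beta(X)\sats\varphi(x,y,X)\bigr\}\sub X. \]
Every subset of $X$ in $L_\beta(X)$ is a section of $\Th_\beta$.

\begin{lem}\label{lem:Theta}
No function $X\to\Theta$ is cofinal. Unboundedly many good ordinals, and
unboundedly many regular cardinals below $\Theta$, are fixed by $j$.
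\end{lem}

\begin{proof}
For each good $\beta$ there is a canonical surjection $X\to\beta$. So a cofinal
function $X\to\Theta$ would yield a surjection $X\times X\to\Theta$. The induced
prewellorder would be in $K$, which is impossible.

Given $\alpha<\Theta$, the sequence $\alpha,j(\alpha),j(j(\alpha)),\ldots$ is
therefore bounded in $\Theta$. So it is in $K$, and its supremum is fixed by $j$.
The least good ordinal and the least regular cardinal above a fixed point are
also fixed.
\end{proof}

\begin{dfn}
An ultrafilter $U$ on an ordinal $\delta<\Theta$ is \emph{suitable} if $U\in K$,
$j(U)=U$, $U$ is $\lambda^+$-complete, and $U$ contains $\Fix\cap\delta$ and all
final segments of $\delta$.
\end{dfn}

The first part of the next proof is Woodin's argument. We include it because we
need to know how the ultrafilters interact with $j$.

\begin{lem}\label{lem:suitable}
\begin{enumerate}[label=\textup{(\arabic*)}]
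\item There are an unbounded set $I\sub\Theta$ of regular cardinals and a
sequence $\langle U_\delta\rangle_{\delta\in I}$ such that each $U_\delta$ is a
suitable ultrafilter on $\delta$.
\item There is a suitable ultrafilter $U$ on $\lambda^+$ which is normal, in the
sense that every regressive function is constant on a set in $U$.
\end{enumerate}
\end{lem}

\begin{proof}
We first show that each regular $\delta\in(\lambda,\Theta)$ fixed by $j$ carries
a suitable ultrafilter. Work in $K$. Let $\mathcal F$ be the filter generated by
the $\om$-closed unbounded subsets of $\delta$. It is $\lambda^+$-complete by
$\lambda$-$\DC$. Since $j$ is continuous at ordinals of cofinality $\om$, we have
$\Fix\cap\delta\in\mathcal F$. For $A\sub\delta$ we have
$j(A)\cap\Fix=A\cap\Fix$. So $j$ fixes the algebra
$\mathbb B=\mathcal P(\delta)/\mathcal F$ and each of its elements.

There is no injection $b:\kappa\to\mathbb B$. For otherwise $c=j(b)(\kappa)$
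satisfies $j(c)=c\in\rg(j(b))$. So $c=b(\xi)$ for some $\xi<\kappa$, and then
$c=j(b)(\xi)$, although $j(b)$ is injective. By $\lambda$-$\DC$, it follows that
$|\mathbb B|<\kappa$, and we can choose a representative of each element of
$\mathbb B$. These representatives cut $\delta$ into at most
$2^{|\mathbb B|}<\lambda$ pieces, so some piece $S$ is $\mathcal F$-positive.
Then $\mathcal F\cup\{S\}$ generates a $\lambda^+$-complete ultrafilter. It is
determined by the class of $S$ in $\mathbb B$, so it is fixed by $j$, and it is
suitable.

(1) Fix a definable surjection $\sigma:\OR\times X\to K$. For $x\in X$ let $I_x$
be the set of regular $\delta<\Theta$ which carry a suitable ultrafilter of the
form $\sigma(\xi,x)$. By Lemma \ref{lem:Theta} and the above, some $I_x$ is
unbounded. Let $I=I_x$, and for each $\delta\in I$ use the least possible $\xi$.

(2) By $\lambda$-$\DC$, $\lambda^+$ is regular, so it carries a suitable $U_0$.
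By $\DC$ in $K$, there is $f:\lambda^+\to\lambda^+$ which is least modulo $U_0$
among the functions not constant on any set in $U_0$. The pushforward
$U=f_*U_0$ is normal, non-principal and $\lambda^+$-complete. The class of $f$ is
definable from $U_0$, so $j(U)=U$ and $j(f)=f$ modulo $U_0$. Hence for
$U_0$-almost all $\alpha$,
\[ j(f(\alpha))=j(f)(j(\alpha))=j(f)(\alpha)=f(\alpha).\]
So $\Fix\cap\lambda^+\in U$.
\end{proof}

\subsection{The forcing}

A \emph{system} consists of a non-empty linear order $I$ and, for each $i\in I$, a
suitable ultrafilter $U_i$ on an ordinal $\delta_i$. The system is a set in $V$,
but it need not belong to $K$. Fix a system for the rest of this section.

The letters $s,s',u$ denote non-empty finite subsets of $I$. If
$s=\{i_1<\dots<i_m\}$, let $D_s=\delta_{i_1}\times\dots\times\delta_{i_m}$. Let
$U_s$ be the product ultrafilter on $D_s$: a set $B$ is in $U_s$ iff for
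$U_{i_1}$-almost all $\alpha_1$, \ldots, for $U_{i_m}$-almost all $\alpha_m$, we
have $(\alpha_1,\ldots,\alpha_m)\in B$. It is $\lambda^+$-complete. For
$s\sub s'$, the coordinate projection $\pi_s:D_{s'}\to D_s$ sends $U_{s'}$ to
$U_s$. We also apply $\pi_s$ to sequences, term by term.

Let $\PP_s$ be tree Prikry forcing for $U_s$. A condition is a tree
$T\sub D_s^{<\om}$ with a \emph{stem} $t$, which is a node comparable with all
nodes of $T$, such that $\{a:t'\conc a\in T\}\in U_s$ whenever
$t\sub t'\in T$. Conditions are ordered by inclusion. Two conditions with the
same stem are compatible. We have $\PP_s\in K$ and $j(\PP_s)=\PP_s$. If
$s\sub s'$ and $T\in\PP_{s'}$ has stem $t$, then $\pi_s[T]\in\PP_s$, with stem
$\pi_s(t)$.

Let $\PP$ be the set of pairs $(s,T)$ with $T\in\PP_s$, where
$(s',T')\leq(s,T)$ iff $s\sub s'$ and $\pi_s[T']\sub T$.

Suppose $s\sub s'$, $T'\in\PP_{s'}$, $T\in\PP_s$ and $T\sub\pi_s[T']$. Choose
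$t'\in T'$ which projects to the stem of $T$. Then
\[ T''=\{t\in T':t\text{ is comparable with }t'\text{ and }\pi_s(t)\in T\} \]
gives a common extension $(s',T'')$ of $(s',T')$ and $(s,T)$. In particular,
taking $T'$ to be the full tree, the first coordinate of a condition can be
enlarged at will.

Let $G\sub\PP$ be generic over $V$. By the previous paragraph,
$G_s=\{T:(s,T)\in G\}$ is $\PP_s$-generic over $V$, and hence over $K$. Let
$g_s\in D_s^\om$ be the union of the stems of its members. Then $G_s$ is the set
of all $T\in\PP_s$ having $g_s$ as a branch: such a $T$ is compatible with every
member of $G_s$, as one sees by passing to a long initial segment of $g_s$. There
are sequences $g_i\in\delta_i^\om$, for $i\in I$, with
$g_s(n)=\langle g_i(n)\rangle_{i\in s}$. We call the ordinals $g_i(n)$, for
$i\in s$, the \emph{entries} of $g_s$.

For a statement $\varphi$ in the forcing language of $\PP_s$ over $K$, write
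$t\Vdash^*\varphi$ if some condition with stem $t$ forces $\varphi$. We never have
both $t\Vdash^*\varphi$ and $t\Vdash^*\neg\varphi$.

\begin{lem}\label{lem:prikry}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $\langle B_t:t\in D_s^{<\om}\rangle\in V$ is a family of sets in $U_s$,
then $g_s(n)\in B_{g_s\rest n}$ for all large $n$.
\item If $\varphi$ holds in $K[g_s]$, then $g_s\rest n\Vdash^*\varphi$ for all
large $n$.
\item $t\Vdash^*\varphi$ iff $t\conc a\Vdash^*\varphi$ for $U_s$-almost all $a$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is a density argument. Part (2) and the forward direction of (3) follow
by restricting a condition to the nodes comparable with a given node.

For the other direction of (3), let $T$ consist of the initial segments of $t$,
together with all $t'\supsetneq t$ such that $t''\Vdash^*\varphi$ whenever
$t\subsetneq t''\sub t'$. By the hypothesis and the forward direction, $T$ is a
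condition with stem $t$. If some extension of $T$ forced $\neg\varphi$, we could
take its stem $t'$ to be longer than $t$. Then both $t'\Vdash^*\varphi$ and
$t'\Vdash^*\neg\varphi$. So $T$ forces $\varphi$. No choice was used here.
\end{proof}

\subsection{The model and the lifted embedding}

An \emph{$s$-code} is a function $F:D_s^{<\om}\to V_{\lambda+2}$ in $V$. Every
$s$-code is in $K$, as it is determined by a subset of $D_s^{<\om}\times X$. For
$g\in D_s^\om$ put
\[ F[g]=\liminf_nF(g\rest n)=\bigcup_m\bigcap_{n\geq m}F(g\rest n). \]
In $V[G]$ define
\[ \Gamma=\{F[g_s]:s\sub I\text{ is finite and non-empty, and }F
\text{ is an $s$-code}\},\qquad N=L(\Gamma). \]
Constant codes show that $V_{\lambda+2}^V\sub\Gamma$, so $\Gamma$ is transitive
and $K\sub N$. If $s\sub s'$ then $F[g_s]=(F\circ\pi_s)[g_{s'}]$. So finitely many
elements of $\Gamma$ always have codes with a common $s$.

Given $i\in I$, $n<\om$ and a transposition of $\delta_i$, we can apply the
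transposition to coordinate $i$ of the $n$th term of every node. This gives an
automorphism of $\PP$, because the transposition is the identity on a set in
$U_i$. A \emph{switch} is a finite composition of such automorphisms. Any finite
set of entries can be changed to arbitrary values by a switch. A switch $\tau$
does not change $\Gamma$, since $F[\tau g_s]=(F\circ\tau)[g_s]$.

\begin{lem}\label{lem:homog}
Let $\varphi$ be a statement about $\dot g_s$, $\dot\Gamma$ and check names. If
$s\sub s'$ and $(s',T')$ forces $\varphi$, then $(s,\pi_s[T'])$ forces $\varphi$.
\end{lem}

\begin{proof}
Otherwise some $(u,T)\leq(s,\pi_s[T'])$ forces $\neg\varphi$, and we may assume
$s'\sub u$. Let $t$ be the stem of $T$, and choose $t'\in T'$ with
$\pi_s(t')=\pi_s(t)$. Then $t'$ extends the stem of $T'$. Take a switch $\tau$,
acting only on coordinates in $s'\setminus s$, with $\tau t'=\pi_{s'}(t)$. The
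condition $(s',\tau T')$ still forces $\varphi$. But
$\{t''\in T:\pi_{s'}(t'')\in\tau T'\}$ is a condition of $\PP_u$ with stem $t$,
and it gives a common extension of $(s',\tau T')$ and $(u,T)$. This is a
contradiction.
\end{proof}

\begin{lem}\label{lem:model}
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $A\sub X$ is definable in $V[G]$ from $g_s$, $\Gamma$ and parameters in
$V$, then $A=F[g_s]$ for some $s$-code $F$.
\item $V_{\lambda+1}^N=X$ and $V_{\lambda+2}^N=\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\varphi(x)$ define $A$. Let $F(t)$ be the set of $x\in X$ such that
$(s,T)$ forces $\varphi(\check x)$ for some $T$ with stem $t$. By Lemma
\ref{lem:homog}, for each $x$ some $(s,T)\in G$ decides $\varphi(\check x)$. For
all large $n$, this $T$ has an extension with stem $g_s\rest n$. Conditions with
the same stem are compatible, so for all large $n$ we have
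$x\in F(g_s\rest n)$ iff $x\in A$.

(2) Each element of $N$ is definable from $\Gamma$, ordinals and finitely many
elements of $\Gamma$. So by (1), the subsets of $X$ in $N$ are exactly the
elements of $\Gamma$. It remains to show that any $A\in\Gamma$ with
$A\sub V_\lambda^V$ is in $V$, since then $V_\alpha^N=V_\alpha^V$ for all
$\alpha\leq\lambda+1$, by induction.

We have $A\in K[g_s]$ for some $s$. Let $\dot A\in K$ be a name for it, and let
$A_t=\{x\in V_\lambda:t\Vdash^*\check x\in\dot A\}$. By Lemma \ref{lem:prikry}(3),
for each $t$ and $x$, the sets $A_t$ and $A_{t\conc a}$ agree at $x$ for almost
all $a$. As $|V_\lambda|=\lambda$ and $U_s$ is $\lambda^+$-complete,
$A_{t\conc a}=A_t$ for almost all $a$. By Lemma \ref{lem:prikry}(1), the sequence
$\langle A_{g_s\rest n}\rangle_{n<\om}$ is eventually constant. By Lemma
\ref{lem:prikry}(2), its eventual value is $A$.
\end{proof}

Write $j(g_s)$ for the sequence $\langle j(g_s(n))\rangle_{n<\om}$. Each $U_i$
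contains $\Fix\cap\delta_i$, so by Lemma \ref{lem:prikry}(1), $j$ moves only
finitely many entries of $g_s$. Hence $j(g_s)=\tau g_s$ for some switch $\tau$,
and $j(g_s)$ is again generic. If $g_s$ is a branch of $T$, then $j(g_s)$ is a
branch of $j(T)$. That is,
\begin{equation}\label{eqn:lift}
j[G_s]\sub(\tau G)_s.
\end{equation}

\begin{lem}\label{lem:lift}
The equation $\jh(F[g_s])=j(F)[j(g_s)]$ defines in $V[G]$ a $\Sigma_0$-elementary
map $\jh:\Gamma\to\Gamma$ which extends $j\rest V_{\lambda+2}^V$.
\end{lem}

\begin{proof}
The right side belongs to $\Gamma$, as it equals $(j(F)\circ\tau)[g_s]$. It does
not change when we replace $F$ by $F\circ\pi_s$ and $s$ by a larger set. Let
$\varphi$ be $\Sigma_0$, let $F_1,\ldots,F_m$ be $s$-codes, and suppose that
$\varphi(\vec F[g_s])$ holds. Some $T\in G_s$ forces this over $K$. Then $j(T)$
forces $\varphi(j(\vec F)[\dot g_s])$ over $K$. So by (\ref{eqn:lift}),
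$\varphi(j(\vec F)[j(g_s)])$ holds. Applied to equality, this shows that $\jh$ is
well defined, and in general it shows that $\jh$ is $\Sigma_0$-elementary.
Constant codes show that $\jh$ extends $j$.
\end{proof}

In particular $\jh$ is non-trivial, $\jh(X)=X$ and $\jh\rest X=e^+$. We do not yet
know that $\jh\in N$. In both applications this will come from the next lemma.

\begin{lem}\label{lem:recover}
Let $\mathcal Z\sub\Gamma$. Suppose that $\jh$ fixes every member of $\mathcal Z$,
and that $\Th_\beta\in\mathcal Z$ for unboundedly many good $\beta$. Then for
$A,B\in\Gamma$, we have $\jh(A)=B$ iff there are $Z\in\mathcal Z$ and
$P,Q\in\Gamma$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for each $n<\om$ there is $x\in X$ with $(P)_n=(Z)_x$ and
$(Q)_n=(Z)_{e^+(x)}$;
\item $A=\liminf_n(P)_n$ and $B=\liminf_n(Q)_n$.
\end{enumerate}
\end{lem}

\begin{proof}
If $Z\in\mathcal Z$ and $(P)_n=(Z)_x$, then $(\jh(P))_n=(Z)_{e^+(x)}$. So (i)
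implies that $(\jh(P))_n=(Q)_n$ for all $n$, and then (ii) gives $\jh(A)=B$.

Conversely, let $A=F[g_s]$ and $B=\jh(A)$. By Lemma \ref{lem:Theta}, there is a
good $\beta$ with $Z=\Th_\beta\in\mathcal Z$ and $\rg(F)\sub L_\beta(X)$. Let $P$
code the sequence $\langle F(g_s\rest n)\rangle_{n<\om}$. Then $P\in\Gamma$ by
Lemma \ref{lem:model}(1), and each $(P)_n$ is a section of $Z$. Take $Q=\jh(P)$.
\end{proof}

\section{A definable $\Sigma_1$-elementary embedding}\label{sec:definable}

In this section we use the system $\langle U_\delta\rangle_{\delta\in I}$ from
Lemma \ref{lem:suitable}(1), with $I$ ordered as a set of ordinals. Each
$\delta\in I$ has cofinality $\om$ in $N$, since $g_\delta$ is cofinal in $\delta$
by Lemma \ref{lem:prikry}(1).

The idea is that an ordinal $\delta<\Theta$ which is regular in $K$ and has
cofinality $\om$ in $N$ must be fixed by $j$. Indeed, $j\rest\delta$ is in $K$,
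and it is cofinal in the $K$-regular cardinal $j(\delta)$. To get a $\Sigma_1$
definition out of this, we replace $K$ by small models. Without $\DC$,
wellfoundedness need not be $\Sigma_1$ over $V_{\lambda+2}$, so we have to allow
these models to be illfounded.

Let $\ZF^*$ be a finite fragment of $\ZF$ which proves the basic facts about the
hierarchy $L_\beta(X)$. These include the existence of satisfaction relations and
Mostowski collapses, condensation at limit levels, and the unboundedness of the
good ordinals in $\Theta$.

\begin{dfn}
A \emph{certificate} is a triple $(M,\delta,\langle\delta_n\rangle_{n<\om})$ such
that:
\begin{enumerate}[label=(\arabic*)]
\item $M$ is a model of $\ZF^*$, possibly illfounded, whose wellfounded part has
$X$ as an element, and $M\sats$ ``$X=V_{\lambda+1}$ and $V=L(X)$'';
\item $M\sats$ ``$\delta$ is a regular cardinal and $\delta<\Theta$'';
\item the $\delta_n$ are ordinals of $M$ below $\delta$, and are cofinal in
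$\delta$.
\end{enumerate}
Its \emph{output} is the set $\Th_\beta^M\sub X$, where $\beta$ is the least good
ordinal of $M$ with $\delta\in L_\beta(X)^M$.
\end{dfn}

We code a certificate by a single subset $R$ of $X$, which specifies:
\begin{itemize}[label=--]
\item a presentation of $M$ as a quotient of $X$, with its satisfaction relation;
\item the representatives of $X$ and $\delta$, and the relation which matches each
$x\in X$ with its representatives;
\item the set of pairs $\lceil n,x\rceil$ such that $x$ represents $\delta_n$.
\end{itemize}
No representatives have to be chosen. The statement ``$R$ codes a certificate with
output $Z$'' is first-order over $(X,\in,R,Z)$. Let $\mathcal Z$ be the set of
outputs of certificates with codes in $\Gamma$. Then $\mathcal Z\sub\Gamma$.

\begin{lem}\label{lem:complete}
$\Th_\beta\in\mathcal Z$ for unboundedly many good $\beta$.
\end{lem}

\begin{proof}
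Let $\delta\in I$, and let $\rho\in K$ be a surjection $X\to\delta$. By
reflection, some level of $K$ contains $\rho$ and satisfies $\ZF^*$. Collapse the
hull of $X\cup\{X,\rho\}$ in that level. We obtain $M=L_\gamma(X)\sats\ZF^*$ with
$\delta<\Theta^M$, such that $M$ is a surjective image of $X$ in $K$. Then
$(M,\delta,g_\delta)$ is a certificate, and it has a code in $\Gamma$ by Lemma
\ref{lem:model}(1). Its output is $\Th_\beta$ for a good $\beta$ with
$\delta\in L_\beta(X)$. Since $I$ is unbounded, so are these ordinals $\beta$.
\end{proof}

\begin{lem}\label{lem:sound}
Every $Z\in\mathcal Z$ is fixed by $\jh$.
\end{lem}

\begin{proof}
Let $R\in\Gamma$ code a certificate $(M,\delta,\langle\delta_n\rangle)$ with
output $Z=\Th_\beta^M$. Then $\jh(R)$ codes a certificate
$(M',\delta',\langle\delta'_n\rangle)$ with output $\jh(Z)=\Th_{\beta'}^{M'}$.
Here $\beta$ and $\beta'$ are the ordinals from the definition of output. Applying
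$e^+$ to representatives gives an elementary map $i:M\to M'$ with
\[ i\rest X=e^+,\quad i(X)=X,\quad i(\delta)=\delta',\quad
i(\delta_n)=\delta'_n,\quad i(\beta)=\beta'. \]
In particular, $i$ maps the predecessors of $\delta$ cofinally into $\delta'$.

Since $e\in X$, the function $e^+$ belongs to $M'$. So $M'$ can form the set $Y$
of all elements definable over $L_{\beta'}(X)$ from $X$ and members of $\rg(e^+)$.
Both models have standard integers, and $\beta$ is good in $M$. Hence the members
of $Y$ are exactly the images under $i$ of the members of $L_\beta(X)^M$.

So in $M'$, the set $Y$ is an elementary substructure of $L_{\beta'}(X)$, and
$Y\cap X=\rg(e^+)$ collapses to $X$. By condensation in $M'$, the collapse of $Y$
is $L_{\bar\beta}(X)$ for some $\bar\beta\leq\beta'$. Composing $i$ with the
collapse gives an isomorphism
\[ L_\beta(X)^M\cong L_{\bar\beta}(X)^{M'} \]
which is the identity on $X\cup\{X\}$. Hence $\bar\beta$ is good in $M'$, and
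$\Th_{\bar\beta}^{M'}=Z$.

Let $\bar\delta\leq\delta'$ be the image of $\delta$ under this isomorphism. The
uncollapse map belongs to $M'$ and maps $\bar\delta$ cofinally into $\delta'$.
Since $\delta'$ is regular in $M'$, we get $\bar\delta=\delta'$. Thus
$\delta'\in L_{\bar\beta}(X)^{M'}$, and the minimality of $\beta'$ gives
$\bar\beta=\beta'$. So $Z=\jh(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:definable}]
By Lemmas \ref{lem:complete} and \ref{lem:sound}, Lemma \ref{lem:recover} applies
to $\mathcal Z$. So $\jh(A)=B$ iff there are $R,Z,P,Q\in\Gamma$ such that $R$
codes a certificate with output $Z$, and conditions (i) and (ii) of that lemma
hold. All quantifiers after the first four range over $X$. Hence $\jh$ is
$\Sigma_1$-definable over $\Gamma=V_{\lambda+2}^N$ from $X$ and $e$. In particular
$\jh\in N$. By Lemma \ref{lem:lift} and Fact \ref{fact:GS}(c), applied in $N$, the
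map $\jh$ is $\Sigma_1$-elementary.
\end{proof}

By Theorem \ref{tm:levels}, this embedding is not $\Sigma_2$-elementary.

\section{A constructible elementary embedding}\label{sec:constructible}

We now use a different system. Let $C$ be the set of good ordinals fixed by $j$,
which is unbounded in $\Theta$. Let $I$ be the ordered sum
\[ I=\sum_{\beta\in C}(\beta+\mathbb Q). \]
For every $i\in I$ let $\delta_i=\lambda^+$ and $U_i=U$, where $U$ is the normal
ultrafilter from Lemma \ref{lem:suitable}(2). Then $D_s$, $U_s$ and $\PP_s$ depend
only on $m=|s|$, and we also write $\PP_m$ and speak of $m$-codes. An increasing
map $\epsilon:m\to m'$ induces a projection $\pi_\epsilon$ from $m'$-tuples to
$m$-tuples.

\subsection{Elementarity}

We show that a formula over $\Gamma$ can see only a small amount of information
about $I$. The argument is a back-and-forth analysis in the style of Ehrenfeucht
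and Fra\"iss\'e. For $s\sub u$, let $\epsilon_{su}:|s|\to|u|$ list the positions
of the elements of $s$ in $u$. Define
\[ \tp_0(s)=(|s|,\emptyset),\qquad
\tp_{r+1}(s)=\bigl(|s|,\{(\epsilon_{su},\tp_r(u)):s\sub u\}\bigr). \]
These \emph{types} belong to $V_{\om+\om}$. So they are in $K$ and are fixed by
$j$.

Work in $K$, with formulas built using $\neg$, $\wedge$ and $\exists$. Let
$\varphi$ have quantifier rank at most $r$, let $q=(m,E)\in V_{\om+\om}$, and let
$\vec F$ be a tuple of $m$-codes. We define a set
$\Delta^r_\varphi(q,\vec F)\sub\PP_m$ by recursion on $\varphi$.
\begin{itemize}[label=--]
\item For atomic $\varphi$, it is the set of conditions which force
$\varphi(\vec F[\dot g])$, where $\dot g$ names the generic sequence.
\item $\Delta^r_{\neg\psi}(q,\vec F)$ is the set of conditions incompatible with
all members of $\Delta^r_\psi(q,\vec F)$.
\item $\Delta^r_{\psi\wedge\chi}(q,\vec F)$ is the set of conditions which extend
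both a member of $\Delta^r_\psi(q,\vec F)$ and a member of
$\Delta^r_\chi(q,\vec F)$.
\item $\Delta^{r+1}_{\exists y\psi}(q,\vec F)$ is the set of all
$\pi_\epsilon[T]$ for which there are $q'=(m',E')$ and an $m'$-code $F'$ such that
$\epsilon:m\to m'$ is increasing, $(\epsilon,q')\in E$, and
$T\in\Delta^r_\psi(q',\vec F\circ\pi_\epsilon,F')$.
\end{itemize}
The only parameters in this definition are $X$ and $U$. So for every type $q$,
\begin{equation}\label{eqn:Delta}
j\bigl(\Delta^r_\varphi(q,\vec F)\bigr)=\Delta^r_\varphi(q,j(\vec F)).
\end{equation}

\begin{lem}\label{lem:types}
For all $s$, all $s$-codes $\vec F$, and all $\varphi$ of quantifier rank at most
$r$, it is forced by $\PP$ that
\[ \Gamma\sats\varphi(\vec F[g_s])\iff
G_s\cap\Delta^r_\varphi(\tp_r(s),\vec F)\neq\emptyset. \]
\end{lem}

\begin{proof}
We use induction on $\varphi$, for all $s$, $r$ and $\vec F$ at once. The atomic
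case and the connectives follow from the genericity of $G_s$ over $K$. Consider
$\exists y\psi$, where $\psi$ has quantifier rank at most $r$.

Suppose $\Gamma\sats\psi(\vec F[g_s],B)$. Write $B=F'[g_u]$ with $s\sub u$. By
induction, some $T\in G_u$ belongs to
$\Delta^r_\psi(\tp_r(u),\vec F\circ\pi_s,F')$. Then $\pi_s[T]$ belongs to both
$G_s$ and $\Delta^{r+1}_{\exists y\psi}(\tp_{r+1}(s),\vec F)$.

Conversely, suppose $G_s$ meets the latter set. By the definition of
$\tp_{r+1}(s)$, there are $u\supseteq s$, a $u$-code $F'$, and
$T\in\Delta^r_\psi(\tp_r(u),\vec F\circ\pi_s,F')$ with $\pi_s[T]\in G_s$. By
induction, $(u,T)$ forces $\dot\Gamma\sats\exists y\,\psi(\vec F[\dot g_s],y)$. By
Lemma \ref{lem:homog}, so does $(s,\pi_s[T])$, and this condition is in $G$.
\end{proof}

\begin{cor}\label{cor:elementary}
The map $\jh:\Gamma\to\Gamma$ is fully elementary.
\end{cor}

\begin{proof}
Suppose $\Gamma\sats\varphi(\vec F[g_s])$, and take
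$T\in G_s\cap\Delta^r_\varphi(\tp_r(s),\vec F)$. Let $\tau$ be a switch with
$j(g_s)=\tau g_s$. By (\ref{eqn:lift}) and (\ref{eqn:Delta}),
\[ j(T)\in(\tau G)_s\cap\Delta^r_\varphi(\tp_r(s),j(\vec F)). \]
The generic $\tau G$ yields the same $\Gamma$. So Lemma \ref{lem:types}, applied
to $\tau G$, gives $\Gamma\sats\varphi(j(\vec F)[j(g_s)])$.
\end{proof}

\subsection{Recovering the embedding}

Call $h:\om\to\lambda^+$ a \emph{Prikry sequence} if for every $A\in U$ we have
$h(n)\in A$ for all large $n$. Here and below, $\lambda^+$ is computed in $V$. By
Lemma \ref{lem:prikry}(1), each $g_i$ is a Prikry sequence. The next lemma is a
form of the known maximality of Prikry sequences (compare \cite{mathias}), with a
proof which avoids choice.

\begin{lem}\label{lem:maximal}
If $h\in N$ is a Prikry sequence, then there is $s$ such that $h(n)$ is an entry
of $g_s$ for all large $n$.
\end{lem}

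\begin{proof}
Using a surjection $X\to\lambda^+$ in $K$, we can code $h$ by an element of
$\Gamma$. So $h\in K[g_s]$ for some $s$. Let $\dot h$ be a name for $h$, and let
$m=|s|$. We regard nodes as sequences of ordinals of length divisible by $m$, and
we list the entries of $g_s$ accordingly as
$\gamma=\langle\gamma_p\rangle_{p<\om}$.

In $K$, define partial functions $v_n:(\lambda^+)^{<\om}\to\lambda^+$ as follows.
Given $w$, let $l<m$ be such that $|w|+l$ is divisible by $m$. Put $v_n(w)=\xi$
iff $w\conc b\Vdash^*\dot h(n)=\xi$ for $U^l$-almost all $b$. By Lemma
\ref{lem:prikry}(3),
\[ v_n(w)=\xi\iff v_n(w\conc\alpha)=\xi\text{ for $U$-almost all }\alpha. \]
Let $B_w$ be the set of all $\alpha$ above the terms of $w$ such that for every
$n$:
\begin{itemize}[label=--]
\item if $v_n(w)$ is defined, then $v_n(w\conc\alpha)=v_n(w)$;
\item if $v_n(w)$ is undefined, then $v_n(w\conc\alpha)$ is undefined or at least
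$\alpha$.
\end{itemize}
By normality and countable completeness, $B_w\in U$. By Lemma \ref{lem:prikry}(1),
there is $p_0$ such that $\gamma_p\in B_{\gamma\rest p}$ for all $p\geq p_0$.

Let $E$ be the set of $\xi<\lambda^+$ which are closed under all the $v_n$ and
lie above the terms of $\gamma\rest p_0$. This is a club in $K$, so $E\in U$ by
normality. It suffices to show that if $h(n)\in E$, then $h(n)$ is a term of
$\gamma$.

By Lemma \ref{lem:prikry}(2), $v_n(\gamma\rest p)=h(n)$ for arbitrarily large $p$.
Let $p\geq p_0$ be least such that $v_n(\gamma\rest p)$ is defined. The value is
constant from $p$ onward, so it is $h(n)$. Since $h(n)$ is closed under $v_n$,
some term of $\gamma\rest p$ is at least $h(n)$. Hence $p>p_0$, and the largest
term $\gamma_{p-1}$ is at least $h(n)$. On the other hand,
$v_n(\gamma\rest(p-1))$ is undefined, so $h(n)\geq\gamma_{p-1}$. Thus
$h(n)=\gamma_{p-1}$.
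\end{proof}

\begin{lem}\label{lem:C}
$C\in N$.
\end{lem}

\begin{proof}
Let $o$ be the least element of $I$. Each $g_i$ belongs to $N$, since it is coded
in $\Gamma$. By Lemma \ref{lem:prikry}(1), if $i<i'$ then
\begin{equation}\label{eqn:order}
g_o(n)\leq g_i(n)<g_{i'}(n)<g_o(n+1)\quad\text{for all large }n.
\end{equation}
Let $\mathcal S\in N$ be the set of Prikry sequences $h\in N$ such that
$g_o(n)\leq h(n)<g_o(n+1)$ for all large $n$. Every $g_i$ is in $\mathcal S$. If
$h\in\mathcal S$, then by Lemma \ref{lem:maximal} and (\ref{eqn:order}), there is
$s$ such that $h(n)\in\{g_i(n):i\in s\}$ for all large $n$.

Fix a non-principal ultrafilter $\mathcal D$ on $\om$ in $V_\lambda$. It is an
ultrafilter in $N$, by Lemma \ref{lem:model}(2). Each $h\in\mathcal S$ is equal
modulo $\mathcal D$ to exactly one $g_i$. So the quotient
$\mathcal S/\mathcal D$, with the ultrapower ordering, is a linear order in $N$
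which is isomorphic in $V[G]$ to $I$.

Good ordinals are limits. So the points of $I$ with an immediate successor are
exactly those in the summands $\beta$, for $\beta\in C$, and these summands are
the maximal convex sets of such points. Therefore $N$ can identify the
corresponding subsets of $\mathcal S/\mathcal D$, and $C$ is the set of their
order types.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:constructible}]
Let $\mathcal Z=\{\Th_\beta:\beta\in C\}$. For $\beta\in C$ we have
$\jh(\Th_\beta)=\Th_{j(\beta)}=\Th_\beta$, so Lemma \ref{lem:recover} applies to
$\mathcal Z$. By Lemma \ref{lem:C}, $\mathcal Z\in N$, and hence $\jh\in N$. By
Lemma \ref{lem:model}, $N$ satisfies $V=L(V_{\lambda+2})$. By Corollary
\ref{cor:elementary}, $\jh$ is a non-trivial elementary embedding of
$V_{\lambda+2}^N$ into itself.
\end{proof}

\section{Questions and related work}\label{sec:questions}

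Theorems \ref{tm:levels} and \ref{tm:definable} determine how much elementarity is
needed to rule out a $\Sigma_1$ definition at an even successor rank: $\Sigma_2$
is enough, and, granted the consistency of $I_0$, $\Sigma_1$ is not. The
corresponding question at higher levels remains open. For $n\geq2$, can a
non-trivial $\Sigma_n$-elementary embedding of an even rank be
$\Sigma_n$-definable from parameters? We do not know whether a
$\Sigma_2$-elementary one can be definable at all.

Countable choice fails in both of our models. If $\rho\in K$ maps $X$ onto
$\delta_i$, then in $N$ one cannot choose a $\rho$-preimage of each $g_i(n)$. The
sequence of choices would be coded by an element of $X$, which would put $g_i$ in
$K$. Schlutzenberg's model \cite{con}, by contrast, satisfies $\lambda$-$\DC$, and
Goldberg \cite{even} develops a structure theory for embeddings of $V_{\lambda+2}$
under that hypothesis. Are the conclusions of Theorems \ref{tm:definable} and
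\ref{tm:constructible} consistent with $\DC$, or with $\lambda$-$\DC$?

\end{document}
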